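# Limit Laws and Efficiency of Location and Scale Estimators Based on Partial Maxima

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a sample from a location-scale family is observed only through its partial maxima. For complete samples, linear estimators are known to be asymptotically normal and efficient. We show that for partial maxima the first property survives and the second fails. In every extreme value domain of attraction with index below $1/2$, we obtain the normal limit and the exact asymptotic variance of the best linear unbiased estimator (BLUE) of scale, together with an explicit equivalent estimator. The location parameter is treated as well. For every parent with finite variance and finite Fisher information whose Cramér–Rao bound tends to zero, the efficiency of the scale BLUE stays below an absolute constant smaller than one. Under the von Mises condition we prove local asymptotic normality and construct an efficient nonlinear estimator. The efficiency of the BLUE is then at most the Euler–Gompertz constant $0.5963\ldots$, and it equals $1/(4\zeta(3))\approx0.208$ throughout the Gumbel domain.

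## 1. Introduction

Let $X_1^*,\dots,X_n^*$ be independent observations from $F((x-\theta_1)/\theta_2)$, where $F$ is known and has finite, non-zero variance. When only the best result so far is kept after each trial, the data are the partial maxima
$$M_k^*=\max\{X_1^*,\dots,X_k^*\},\qquad k=1,\dots,n.$$
Tryfos and Blackmore (1985) applied the least squares method of Lloyd (1952) to such data, and Papadatos (2012) studied the resulting BLUEs, $L=(L_1,L_2)^\top$. He proved that $\operatorname{Var}L_2=O(1/\log n)$ when the partial maxima spacings are negatively correlated and the tail satisfies a von Mises-type condition. He also computed the variances for the Uniform family.

In his last section he asked for the true rates, for simple approximations to the BLUEs, and for limit theorems like those of Chernoff, Gastwirth and Johns (1967) and Stigler (1974). He noted that, for the Exponential distribution, the Fisher information found by Hofmann and Nagaraja (2003) points to a much smaller variance than his bound. This raises the question of how much of the information in the data a linear estimator can use. We answer these questions as follows.

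1. *Limit laws.* If $F$ is in a domain of attraction with index $\xi<1/2$, then $L_2$ is asymptotically normal, with variance asymptotic to $\tau^2(\xi)\theta_2^2(J_n^{-1})_{22}$ for an explicit constant $\tau^2(\xi)$ and an explicit $2\times2$ matrix $J_n$ (Theorem 4.1). The same theorem covers location and gives explicit equivalents of the BLUEs. Asymptotic normality extends beyond the domains of attraction (Theorem 3.1, Corollary 3.1).

2. *Inefficiency.* We find, for each $n$, the exact amount of information accessible to statistics of the form $\sum g_k(M_k^*)$. When the Fisher information diverges and varies slowly, the accessible fraction tends to
$$\delta=\int_0^\infty\frac{e^{-s}}{1+s}\,ds=0.5963\ldots$$
(Theorem 5.1). For regular parents we deduce, with no condition on the tail, that $L_2$ cannot approach a vanishing Cramér–Rao bound (Theorem 5.2).

3. *Efficient estimation.* Under the von Mises condition, the optimal asymptotic variance is $\theta_2^2(J_n^{-1})_{22}$, and a one-step correction attains it (Theorem 6.1). The BLUE therefore has efficiency exactly $1/\tau^2(\xi)\le\delta$.

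Since the precision grows only logarithmically, this loss is severe. For a Normal parent, the efficient estimator of scale needs about $n^{0.593}$ observations to match the asymptotic variance of the BLUE based on $n$.

Central limit theorems for particular sums of partial extremes were given by Höglund (1972) and by Berkes and Horváth (2001). They do not apply directly to the BLUE, whose weights come from an unknown inverse matrix. Other aspects of inference from records are treated by Samaniego and Whitaker (1986), Feuerverger and Hall (1998), and Bose and Gangopadhyay (2008). Our comparison of $L$ with a least squares estimator follows the idea used for stationary regression by Grenander and Rosenblatt (1957). For the use of martingales in counting records, see Gouet, López and Sanz (2007).

## 2. A regression form of the partial maxima model

Our estimators are equivariant, so in proofs we take $\theta=(0,1)^\top$ and drop the stars. The letters $C,c$ denote positive constants, and $e_1,e_2$ are the unit vectors of $\mathbb R^2$. Vectors $h=(h_1,h_2)^\top$ and $u\in\mathbb R^n$ may depend on $n$.

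Put $\lambda(x)=-\log F(x)$ and $q(\lambda)=F^{-1}(e^{-\lambda})$, and let $\omega$ be the right end-point of $F$. Write $X_i=q(E_i)$ with $E_i$ i.i.d. standard exponential. Then $M_k=q(\Lambda_k)$, where $\Lambda_k=\min_{i\le k}E_i$.

For real $t\ge1$, let $\mu(t)$ and $\sigma^2(t)$ be the mean and variance of $F^t$. With integrals in $x$ taken over $\{0<F<1\}$, define
$$a(t)=t\mu'(t)=\int t\lambda(x)e^{-t\lambda(x)}\,dx>0 .$$
Write $\mu_k=\mu(k)$ and $a_k=a(k)$, and set
$$Y_k=\frac{M_k-\mu_k}{a_k},\qquad V_k=kY_k-(k-1)Y_{k-1},$$
$$V_k^*=\frac{M_k^*}{\mu'(k)}-\frac{M_{k-1}^*}{\mu'(k-1)},\qquad z_k=\frac{(1,\mu_k)^\top}{\mu'(k)}-\frac{(1,\mu_{k-1})^\top}{\mu'(k-1)},$$
omitting the subtracted terms when $k=1$. The data are equivalent to the regression $V_k^*=z_k^\top\theta+\theta_2V_k$. For $n\ge2$, its weighted least squares estimator is
$$\widetilde L=J_n^{-1}\sum_{k\le n}\frac{z_kV_k^*}{k},\qquad J_n=\sum_{k\le n}\frac{z_kz_k^\top}{k}. \tag{2.1}$$
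It is linear and unbiased, and it requires no covariances.

Let $\chi_k=1\{E_k<\Lambda_{k-1}\}$, with $\Lambda_0=\infty$. These record indicators are independent, with means $1/k$. For $w\in L^2(e^{-\lambda}d\lambda)$, put
$$\psi(\lambda)=w(\lambda)-\int_0^\lambda w,\qquad D_k(w)=\chi_kw(\Lambda_k)-\int_0^{\Lambda_k}w .$$
The map $w\mapsto\psi$ is an isometry of $L^2(e^{-\lambda}d\lambda)$ onto its mean-zero subspace (Ritov and Wellner, 1988; Efron and Johnstone, 1990). By Fubini's theorem,
$$\int_l^\infty\psi(\lambda)e^{-\lambda}\,d\lambda=-e^{-l}\int_0^lw. \tag{2.2}$$

**Lemma 2.1.** (i) *For $k\le n$, $D_k(w)=\mathbb E[\psi(E_k)\mid\Lambda_1,\dots,\Lambda_n]$. The $D_k(w)$ are martingale differences, and $\mathbb ED_k(w)^2=\int w^2e^{-k\lambda}d\lambda$.*

(ii) *The variables $\eta_k=D_k(1)=\chi_k-\Lambda_k$ satisfy $\operatorname{Var}\eta_k=1/k$ and $\operatorname{Cov}(V_j,\eta_k)=1\{j=k\}$.*

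(iii) *For $i\le j$, the maximal correlation between $(\Lambda_k)_{k\le i}$ and $(\Lambda_k)_{k\ge j}$ is at most $(i/j)^{1/2}$.*

**Proof.** (i) Given the minima, a non-record $E_k$ is an exponential variable conditioned to exceed $\Lambda_k$. Thus (2.2) gives the first claim. Given $\Lambda_{k-1}=l$, the variable $D_k(w)$ is the image of $w1_{(0,l)}$ under the isometry, evaluated at $E_k$. It therefore has conditional mean zero and conditional variance $\int_0^lw^2e^{-\lambda}d\lambda$. Average over $l$.

(ii) By (i), $\operatorname{Cov}(M_j,\eta_k)=\mathbb E[M_j(1-E_k)]$, which vanishes for $j<k$. For $j\ge k$, (2.2) gives $\mathbb E[1\{M_j\le x\}(1-E_k)]=-\lambda(x)e^{-j\lambda(x)}$, so the covariance is $\mu'(j)$. Hence $\operatorname{Cov}(jY_j,\eta_k)=1\{j\ge k\}$.

(iii) By the Markov property it suffices to consider functions of $\Lambda_i$ and $\Lambda_j$. A function of $\Lambda_j$ is symmetric in $E_1,\dots,E_j$. Let $c_r$ be the variance of a term of order $r\ge1$ in its Hoeffding decomposition. Its conditional expectation given $E_1,\dots,E_i$ has variance $\sum\binom irc_r\le(i/j)\sum\binom jrc_r$; cf. Dembo, Kagan and Shepp (2001). $\Box$

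Equip $\mathbb R^n$ with the inner product $\langle u,v\rangle=\sum u_kv_k/k$ and its norm $\|\cdot\|$. Define
$$T(u)=\sum_{k\le n}\frac{u_kV_k}k,\qquad (Gu)_j=\operatorname{Cov}(V_j,T(u)).$$
Then $G$ is self-adjoint and $\operatorname{Var}T(u)=\langle u,Gu\rangle$. By Lemma 2.1(ii), the covariance of $T(u)$ with $\sum u_k\eta_k$ and the variance of $\sum u_k\eta_k$ both equal $\|u\|^2$. Hence $G\ge1$.

For $h\in\mathbb R^2$, put
$$\rho_k^h=\frac{h_1+h_2\mu_k}{a_k},\qquad v_k^h=z_k^\top h=k\rho_k^h-(k-1)\rho^h_{k-1},$$
so that $\|v^h\|^2=h^\top J_nh$. Define $H_n$ by $h^\top H_nh=\langle v^h,G^{-1}v^h\rangle$. The Gauss–Markov theorem gives $\operatorname{Cov}L=H_n^{-1}$, so $H_n$ increases with $n$. Moreover, for $e\in\mathbb R^2$,
$$e^\top(\widetilde L-\theta)=T\big(v^{J_n^{-1}e}\big),\qquad e^\top(L-\theta)=T\big(G^{-1}v^{H_n^{-1}e}\big). \tag{2.3}$$
The second variable is the orthogonal projection of the first on the plane $\mathcal W_n=\{T(G^{-1}v^h):h\in\mathbb R^2\}$.

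**Lemma 2.2.** *Let $B_n$ be an increasing sequence of positive definite matrices, and let $e\ne0$ be fixed. If $e^\top B_n^{-1}e\to0$, then $h=B_n^{-1}e/(e^\top B_n^{-1}e)^{1/2}\to0$.*

**Proof.** Since $h^\top B_nh=1$, the sequence is bounded, and any limit point $g$ satisfies $g^\top B_mg\le1$ for all $m$. Thus $(g^\top e)^2\le e^\top B_m^{-1}e\to0$, so $g^\top B_nh=0$. For $m\le n$,
$$|g^\top B_mh|=|g^\top(B_n-B_m)h|\le\{g^\top(B_n-B_m)g\}^{1/2}.$$
Let $n\to\infty$ along the subsequence, and then let $m\to\infty$. This gives $g^\top B_mg\to0$, so $g=0$. $\Box$

## 3. Asymptotic normality of linear estimators

In this section we assume that, for some $p>2$,
$$\limsup_{t\to\infty}\ \sigma(t)^{-p}\int|x-\mu(t)|^p\,dF^t(x)<\infty. \tag{M}$$
For $1\le s\le t$, Hoeffding's identity shows that the covariance of $q(E_1/s)$ and $q(\min\{E_1/s,E_2/(t-s)\})$ is
$$K(s,t)=\iint_{x<y}\big(e^{-t\lambda(x)}+e^{-t\lambda(y)}e^{-s(\lambda(x)-\lambda(y))}\big)\big(1-e^{-s\lambda(y)}\big)\,dx\,dy. \tag{3.1}$$
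Put $R(s,t)=K(s,t)/(a(s)a(t))$ and extend $R$ symmetrically. Then $R(i,j)=\operatorname{Cov}(Y_i,Y_j)$.

**Lemma 3.1.** (i) *For $t\ge1$ we have $\sigma(t)\asymp a(t)$ and $|t^m\mu^{(m+1)}(t)|\le C_m\mu'(t)$. Also $a(s)\asymp a(t)$ for $t\le s\le2t$.*

(ii) *For $2\le s<t$, $|s^lt^m\partial_s^l\partial_t^mR(s,t)|\le C_{l,m}(s/t)^{1/2}$. When $l=0$, this also holds for $1\le s\le t/2$.*

(iii) *We have $\operatorname{Var}V_j\le Cj$, and $|\operatorname{Cov}(V_i,V_j)|\le C(i/j)^{1/2}$ for $i<j$. Consequently $1\le G\le C$, uniformly in $n$.*

**Proof.** (i) By continuity it suffices to consider large $t$. We have $a(t)=\mathbb E[q(E_1/t)(1-E_1)]\le\sigma(t)$. Also $a(t)\ge\int F^t(1-F^t)\,dx$, which is at least half the mean absolute deviation of $F^t$. By (M) and Hölder's inequality, this is at least $c\sigma(t)$.

Both tails of $F^t$ at distance $y\sigma(t)$ from the mean are at most $Cy^{-p}$. Since $p>2$, it follows that
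$$a(t/2)=\int F^{t/2}\,|\log F^{t/2}|\,dx\le C\sigma(t).$$
So $\mu'(t/2)\le C\mu'(t)$. Finally, $\mu'$ decreases, and $\int(t\lambda)^m\lambda e^{-t\lambda}dx\le C_m\mu'(t/2)$.

(ii) The integrand in (3.1) is a sum of products of functions $\phi$ of $s$ or of $t$. Each has the form $e^{-\gamma s}$ or $1-e^{-\gamma s}$ with $\gamma\ge0$, and satisfies $|s^m\phi^{(m)}(s)|\le C_m\phi(s/2)$. Hence $|s^lt^m\partial_s^l\partial_t^mK|\le C_{l,m}K(s/2,t/2)$. When $l=0$ and $s\le t/2$, we may use $K(s,t/2)$ instead. By Lemma 2.1(iii), $K(s,t)\le\sigma(s)\sigma(t)(s/t)^{1/2}$ for rational $s/t$, and by continuity in general. Now apply (i).

(iii) For $3\le i<j$, the covariance is the integral of $\partial_s\partial_t(stR)$ over $[i-1,i]\times[j-1,j]$. For $i\le2$, write $V_i$ in terms of $Y_1,Y_2$ and use the case $l=0$. The variance of $V_j$ is a difference of two first differences of $stR$, each of size $O(j)$. Thus $\sup_j\sum_k|\operatorname{Cov}(V_j,V_k)|/k<\infty$, and Schur's test bounds $G$. $\Box$

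For $k\ge2$, direct calculation gives
$$V_k=\frac{M_k-M_{k-1}-(\mu_k-\mu_{k-1})}{\mu'(k)}+\kappa_kY_{k-1},\qquad v_k^h=\alpha_kh_2+\kappa_k\rho_{k-1}^h, \tag{3.2}$$
where
$$\alpha_k=\frac{\mu_k-\mu_{k-1}}{\mu'(k)}\in[1,C],\qquad \kappa_k=a_{k-1}\Big(\frac1{\mu'(k)}-\frac1{\mu'(k-1)}\Big)\in(0,C].$$
Note that $\alpha_k\to1$.

Let $u_j^\#=\max\{|u_k|:2^j\le k<2^{j+1},\ k\le n\}$. Call a sequence of vectors $u$ *flat* if $\sum_j(u_j^\#)^2=O(1)$ and $\max_k|u_k|\to0$.

**Lemma 3.2.** *If $u$ is flat and $\|u\|\ge c$, then $T(u)$ and $\sum u_k\eta_k$, each divided by its standard deviation, converge in law to $N(0,1)$.*

**Proof.** We use Theorem 4.1 of Utev (1990); see also Merlevède, Peligrad and Utev (2019), Theorem 4.1. It states that the standardized row sums of a centered triangular array are asymptotically normal under three conditions:

- Lindeberg's condition holds;
- the sum of the variances in a row is at most a constant times the variance of the row sum;
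- the maximal correlations $\varrho(m)$ between past and future at lag $m$, maximized over the array, satisfy $\sum_i\varrho(2^i)<\infty$.

Split the sum into dyadic blocks. Any fixed number of initial blocks tends to zero in $L^2$. For the later blocks, (M) and (3.2) show that $\sum_{2^j\le k<2^{j+1}}|V_k|/k$ is bounded in $L^p$, because the nonnegative increments $M_k-M_{k-1}$ telescope. The block sums of $|\eta_k|\le\chi_k+\Lambda_k$ are bounded in $L^p$ as well.

So the $j$th block has $L^p$ norm at most $Cu_j^\#$, while the total variance is at least $c^2$. Flatness gives Lyapunov's condition and the second condition. Lemma 2.1(iii) gives $\varrho(m)\le2^{(1-m)/2}$. $\Box$

**Lemma 3.3.** *Let $\|v^h\|=O(1)$.*

(i) *The quantities $\|\rho^h\|$ and $h_2^2\log n$ are bounded, and $|v_k^h|\le C(|\rho_k^h|+|h_2|)$. If $\max_k|\rho_k^h|\to0$, then $\rho^h$ and $v^h$ are flat.*

*Suppose in addition that $a\asymp\tilde a$, where $\tilde a$ is regularly varying with index $\xi$.*

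(ii) *If $\xi\ge0$ and $m_n\to\infty$, then $\max_{m_n\le k\le n}|\rho_k^h|\to0$.*

(iii) *If $\xi\ne0$, then $\sum_{k\le n}|v_k^{e_1}|/k\le C\|v^{e_1}\|$.*

**Proof.** (i) Since $\rho_k^h$ is the average of $v_1^h,\dots,v_k^h$, Jensen's inequality gives $\|\rho^h\|^2\le2\|v^h\|^2$. Then (3.2) gives $h_2^2\log n\le C\|v^h\|^2$. By Lemma 3.1(i), $|\rho_k^h|\le C(|\rho_j^h|+|h_2|)$ when $1/4\le j/k\le4$. With (3.2), this gives the bound on $v_k^h$. Averaging over $j$ in the dyadic block preceding $k$ gives flatness.

(ii) Suppose that $|\rho_k^h|\ge\varepsilon$ along a subsequence on which $k\to\infty$, and fix $N$. Eventually, for $k/N\le j\le k$, we have $|\mu_k-\mu_j|\le C_Na_k$ and $a_j\le Ca_k$, with $C$ independent of $N$. Since $h_2\to0$, it follows that $|\rho_j^h|\ge\varepsilon/(2C)$ on this range. Hence $\|\rho^h\|^2\ge c\varepsilon^2\log N$, which contradicts (i) for large $N$.

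(iii) The sum is at most $C\sum_{k\le n}1/(ka_k)$. This is $O(1)$ if $\xi>0$, and $O(1/a_n)$ if $\xi<0$. On the other hand, $\|v^{e_1}\|^2\ge\frac12\sum_{k\le n}1/(ka_k^2)\ge c\max(1,a_n^{-2})$. $\Box$

**Theorem 3.1.** *Assume* (M), *and let $e\neq0$, possibly depending on $n$. If $\max_{k\le n}|\operatorname{Corr}(e^\top L,M_k^*)|\to0$, then the standardized $e^\top L$ converges in law to $N(0,1)$.*

**Proof.** By (2.3), the standardized estimator is $T(G^{-1}v^h)$ for some $h$ with $\|v^h\|\asymp1$. Its covariance with $Y_k$ is $\rho_k^h$. Thus $\max_k|\rho_k^h|\to0$, and $v^h$ is flat.

Lemma 3.1(iii) gives $(Gu)_j^\#\le C\sum_l2^{-|j-l|/2}u_l^\#$, so $G$ preserves flatness. As in Demko, Moss and Smith (1984), we approximate the inverse by a polynomial. Choose $P$ with $|P(y)-1/y|\le\varepsilon$ on $[1,C]$. Then $P(G)v^h$ is flat, and $T(P(G)v^h)$ is within $C\varepsilon$ of $T(G^{-1}v^h)$ in $L^2$. Apply Lemma 3.2 and let $\varepsilon\to0$. $\Box$

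**Corollary 3.1.** *If* (M) *holds and $a\asymp\tilde a$ for a regularly varying $\tilde a$, then the standardized $L_2$ converges in law to $N(0,1)$.*

**Proof.** Take $e=e_2$ in the preceding proof. Then $\operatorname{Var}L_2=h_2^2\to0$, so $h\to0$ by Lemma 2.2. If the index $\xi$ is nonnegative, Lemma 3.3(ii) gives $\max_k|\rho_k^h|\to0$, and the theorem applies.

If $\xi<0$, then $\omega<\infty$ and $\omega-\mu_k\asymp a_k$. For $b=(-\omega,1)^\top$, the vector $v^b/\sqrt{\log n}$ is therefore flat, with norm $\asymp1$. So $W=T(G^{-1}v^b)$ is asymptotically normal. The polynomial approximation and Lemma 3.3(iii) show that the correlation of $W$ with $W'=T(G^{-1}v^{e_1})$ tends to zero. Finally, $L_2-1$ lies in $\mathcal W_n$ and is uncorrelated with $W'$. It is thus a multiple of the residual of $W$ on $W'$, and the result follows. $\Box$

## 4. Exact variances in the domains of attraction

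Assume now that $F$ is in the domain of attraction with index $\xi<1/2$. This means that
$$\frac{q(s/t)-q(1/t)}{\tilde a(t)}\longrightarrow\frac{s^{-\xi}-1}{\xi},\qquad s>0, \tag{4.1}$$
for a function $\tilde a$ that is regularly varying with index $\xi$. The limit is $-\log s$ when $\xi=0$. Define
$$\tau^2=\tau^2(\xi)=2\int_0^1r(y)\,\frac{dy}y,$$
where $r(y)=\int_0^y\frac{-\log x}{1-x}\,dx$ for $\xi=0$, and otherwise
$$r(y)=\frac1{\xi^2}\left[\frac{\Gamma(1-2\xi)}{\Gamma(1-\xi)^2}\Big\{y^{1-\xi}+(1-2\xi)(1-y)^\xi\int_y^1(x(1-x))^{-\xi}dx\Big\}-1\right].$$
In particular, $\tau^2(0)=4\zeta(3)$, $\tau^2(-1)=2$ and $\tau^2(-2)=7/4$.

**Lemma 4.1.** *Condition* (M) *holds, $a(t)\sim\Gamma(1-\xi)\tilde a(t)$, and $\kappa_k\to1-\xi$. Moreover,*
$$\sum_{k\ge1}\operatorname{Cov}(V_j,V_k)/k\to\tau^2\qquad\text{as }j\to\infty.$$

**Proof.** For $t\ge t_0$ and $s\le t/t_0$, the left side of (4.1) is bounded by $C(s^{-\xi_+-\varepsilon}+s^{|\xi|+\varepsilon})$ (de Haan and Ferreira, 2006, Theorem B.2.18). The range $s>t/t_0$ contributes an exponentially small amount to its moments, since $|q(\lambda)|\le Ce^{\lambda/2}$ for $\lambda\ge1/t_0$. So (4.1) holds in $L^p(e^{-s}ds)$ for some $p>2$. This gives (M) and, on integrating against $(1-s)e^{-s}$, the asymptotics of $a$. Since $\mu''$ is monotone, $t\mu''/\mu'\to\xi-1$, whence $\kappa_k\to1-\xi$.

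It also follows that $R(s,t)-r(s/t)\to0$ as $s\to\infty$, uniformly in $t\ge s$, where
$$r(y)=\operatorname{Cov}\big(\varphi(E_1),\varphi(\min\{E_1/y,E_2/(1-y)\})\big),\qquad\varphi(s)=\frac{s^{-\xi}-1}{\xi\,\Gamma(1-\xi)}.$$
To evaluate this covariance, use the uniform variable $Z=E_1/(E_1+E_2)$, which is independent of $E_1+E_2$. For $\xi\ne0$, splitting at $Z=y$ gives the stated formula. For $\xi=0$, differentiation gives
$$r'(y)=-\frac{\operatorname{Cov}(\log Z,1\{Z<y\})}{y(1-y)}=\frac{-\log y}{1-y},$$
and $r(0+)=0$. This is the known covariance of the Gumbel extremal process.

Since $Y_k$ is the average of $V_1,\dots,V_k$, Lemma 3.1(iii) gives $|\operatorname{Cov}(V_j,Y_k)|\le C\min(j/k,k/j)^{1/2}$. Summation by parts then turns the series into
$$\sum_{k\ge1}\frac{\operatorname{Cov}(V_j,Y_k)}{k+1}=\sum_{k\ge1}\frac1{k+1}\int_{j-1}^j(R+s\,\partial_sR)(s,k)\,ds .$$
By the bounds on second derivatives in Lemma 3.1(ii), the convergence of $R$ extends to its first derivatives away from the diagonal. Put $r_0(x)=r(e^{-|x|})$. By dominated convergence, the series tends to $\int_{\mathbb R}(r_0-r_0')=\int_{\mathbb R}r_0=\tau^2$. $\Box$

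Call $u$ *slow* if it is flat and $\sum_{k=2}^nk(u_k-u_{k-1})^2\to0$.

**Lemma 4.2.** *If $u$ is slow, then $\|Gu-\tau^2u\|\to0$.*

**Proof.** Let $G_N$ retain the entries of $G$ with $1/N\le j/k\le N$. Schur's test gives $\|G-G_N\|\le CN^{-1/2}$. For $j_0(N)\le j\le n/N$, the $j$th row sum $\gamma_j$ of $G_N$ is within $CN^{-1/2}$ of $\tau^2$. For these $j$, Cauchy–Schwarz gives
$$|(G_Nu)_j-\gamma_ju_j|^2\le C_N\sum_{j/N<k\le Nj,\ k\ge2}k(u_k-u_{k-1})^2 .$$
The sum of these bounds with weights $1/j$ tends to zero. The remaining indices contribute at most $C_N\max_ku_k^2$ to the squared norm. Let $n\to\infty$ and then $N\to\infty$. $\Box$

For $\xi\ne0$, put $b=(-\omega^*,1)^\top$, where $\omega^*=\omega$ if $\xi<0$ and $\omega^*=0$ if $\xi>0$. For a fixed $e\ne0$, write
$$s_n^2=e^\top J_n^{-1}e,\qquad g=J_n^{-1}e/s_n .$$
Call $e$ *proper* if $s_n\to0$ and, when $\xi\ne0$, also $e^\top b\ne0$. For proper $e$, put $d=g$ if $\xi=0$, and $d=\operatorname{sign}(e^\top b)|\xi|b/\sqrt{\log n}$ otherwise.

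**Lemma 4.3.** (i) *Let $\xi=0$ and $\|v^h\|=O(1)$. Then $h_2^2\log n\to0$, and $\sum_{m_n\le k\le n}(v_k^h-\rho_k^h)^2/k\to0$ whenever $m_n\to\infty$. If also $h\to0$, then $\rho^h$ is slow and $\|v^h-\rho^h\|\to0$.*

(ii) *Let $\xi\ne0$. In the basis $b^{(1)}=|\xi|b/\sqrt{\log n}$, $b^{(2)}=e_1/\|v^{e_1}\|$, the form $J_n$ tends to the identity.*

(iii) *For proper $e$, we have $d\to0$, $e^\top d\sim s_n$ and $\|v^g-\rho^d\|\to0$, and $\rho^d$ is slow.*

**Proof.** (i) Fix $N$. As $k\to\infty$, uniformly in $k/N\le j\le k$, we have $a_j/a_k\to1$ and $(\mu_j-\mu_k)/a_k-\log(j/k)\to0$. Hence, for large $k$ and all $h$,
$$\sum_{k/N<j\le k}(\rho_j^h)^2/j\ge h_2^2(\log N)^3/24 .$$
Summing over disjoint windows gives $\limsup h_2^2\log n\le C/(\log N)^2$, so $h_2^2\log n\to0$. By (3.2),
$$\frac k{k-1}(v_k^h-\rho_k^h)=k(\rho_k^h-\rho_{k-1}^h)=\alpha_kh_2+(\kappa_k-1)\rho_{k-1}^h .$$
Since $\kappa_k\to1$, the other assertions follow from Lemma 3.3.

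(ii) Karamata's theorem gives $\rho_k^b\to1/\xi$, and then (3.2) gives $v_k^b\to1/\xi$. Thus $\|v^b\|^2\sim\xi^{-2}\log n$. By Lemma 3.3(iii), $|\langle v^b,v^{e_1}\rangle|\le C\|v^{e_1}\|$.

(iii) For $\xi=0$, use Lemma 2.2 and (i). For $\xi\ne0$, we claim that $e^\top b^{(2)}=o(|e^\top b^{(1)}|)$. If $\xi<0$, this holds because $\|v^{e_1}\|\ge c/a_n$. If $\xi>0$, then $\|v^{e_1}\|$ is bounded, so $s_n\to0$ forces $e^\top e_1=0$. Now (ii) gives $e^\top d\sim s_n$ and $\|v^g-v^d\|\to0$. Finally, $k(\rho_k^b-\rho_{k-1}^b)=v_k^b-\rho_{k-1}^b\to0$, which gives the remaining claims. $\Box$

The vector $e_2$ is always proper, by Lemma 3.3(i). The vector $e_1$ is proper if $\xi<0$ and $\omega\ne0$, by Lemma 4.3(ii). It is also proper if
$$\xi=0\quad\text{and}\quad\sum_k\frac1{ka_k^2}=\infty . \tag{4.2}$$
Indeed, under (4.2), boundedness of $\|\rho^h\|$ and $h_2\to0$ force $h_1\to0$. Thus the smallest eigenvalue of $J_n$ diverges. If instead the series in (4.2) converges, as it does for $\xi>0$, then $\operatorname{Var}L_1\ge\|v^{e_1}\|^{-2}$ does not tend to zero.

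**Theorem 4.1.** *Let $F$ have finite variance and lie in the domain of attraction with index $\xi<1/2$. For every proper $e$, and in particular for the scale parameter,*
$$\operatorname{Var}(e^\top L)\sim\tau^2\theta_2^2s_n^2,\qquad\operatorname{Var}\big(e^\top(\widetilde L-L)\big)=o(s_n^2),\qquad\frac{e^\top(L-\theta)}{\theta_2s_n}\xrightarrow{d}N(0,\tau^2).$$
*If $\xi\ne0$, then $s_n^2\sim\xi^2(e^\top b)^2/\log n$. If $\xi=0$, then $(J_n^{-1})_{22}=o(1/\log n)$. Under* (4.2),
$$J_n^{1/2}(L-\theta)/\theta_2\xrightarrow{d}N_2\big(0,4\zeta(3)\,\mathrm{Id}\big),$$
*and throughout this case $J_n$ may be replaced, as a normalization, by*
$$\widetilde J_n=\sum_{k\le n}\frac1{ka_k^2}\begin{pmatrix}1&\mu_k\\\mu_k&\mu_k^2\end{pmatrix}.$$

**Proof.** By (2.3), $e^\top(\widetilde L-\theta)/s_n=T(v^g)$, and $\|v^g\|=1$. Lemmas 4.2 and 4.3 give $\|Gv^g-\tau^2v^g\|\to0$, so $\operatorname{Var}T(v^g)\to\tau^2$. Since $\|v^g-\rho^d\|\to0$, Lemma 3.2 gives the normal limit for $T(v^g)$.

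We also have $\|v^g-\tau^2G^{-1}v^g\|\to0$. So the $L^2$ distance from $T(v^g)$ to $\mathcal W_n$ tends to zero. Its projection on $\mathcal W_n$ is $e^\top(L-\theta)/s_n$, which proves the first three assertions. The rates follow from Lemma 4.3.

Under (4.2), every $h$ with $\|v^h\|=O(1)$ tends to zero. The argument therefore applies to every sequence of directions, and the Cramér–Wold device gives the joint limit. Also $h^\top\widetilde J_nh=\|\rho^h\|^2=\|v^h\|^2+o(1)$ for all such $h$, so $J_n^{-1/2}\widetilde J_nJ_n^{-1/2}\to\mathrm{Id}$. $\Box$

## 5. An information bound for linear estimators

Consider any smooth parametric family passing through a continuous $F$, and write the score of one observation as $\psi(E_1)$. By Lemma 2.1, the score and the Fisher information of the partial maxima are
$$S_n(w)=\sum_{k\le n}D_k(w),\qquad I_n(w)=\int_0^\infty w^2i_n\,d\lambda,\qquad i_n(\lambda)=\sum_{k\le n}e^{-k\lambda}.$$
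Call a statistic *additive* if it has the form $\sum_{k\le n}g_k(\Lambda_k)$ with square integrable terms. Every linear estimator is additive. Put
$$A_n(w)=\sup_{T\text{ additive}}\frac{\operatorname{Cov}(T,S_n(w))^2}{\operatorname{Var}T}.$$
This quantity replaces $I_n(w)$ in the Cramér–Rao inequality for additive estimators.

**Theorem 5.1.** (i) *For every $n$ and $w$,*
$$A_n(w)=\int_0^\infty w^2j_n\,d\lambda,\qquad j_n(\lambda)=\sum_{k\le n}\frac{e^{-k\lambda}}{1+(k-1)(1-e^{-\lambda})}.$$

(ii) *For every $\varepsilon>0$ there are $N$ and $C$, independent of $n$ and $w$, such that*
$$(\delta-\varepsilon)I_n(w)-CI_1(w)\le A_n(w)\le(\delta+\varepsilon)I_{Nn}(w)+CI_1(w).$$
*In particular, if $I_n(w)\to\infty$ and $I_{2n}(w)/I_n(w)\to1$, then $A_n(w)/I_n(w)\to\delta$.*

**Proof.** (i) Let $\mathcal D_k$ be the space of variables $\phi(\Lambda_k)-\mathbb E[\phi(\Lambda_k)\mid\Lambda_{k-1}]$. By the Markov property, the $k$th martingale difference of an additive statistic lies in $\mathcal D_k$. Conversely, sums of elements of these spaces are additive. Hence $A_n(w)$ is the sum over $k$ of the squared norms of the projections of $D_k(w)$ on the closures of the $\mathcal D_k$.

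The closure of $\mathcal D_k$ is spanned by
$$B(l)=e^{kl}\,1\{\Lambda_{k-1}>l\}\big(e^{-l}-1\{E_k>l\}\big),\qquad l>0 .$$
For $l\le l'$, direct calculation gives $\mathbb E[B(l)B(l')]=\nu(l)$, where $\nu(l)=e^{kl}(1-e^{-l})$. So $B$ has orthogonal increments. By (2.2), $\mathbb E[B(l)D_k(w)]=\int_0^lw$. The projection is therefore $\int(w/\nu')\,dB$, with squared norm $\int w^2/\nu'\,d\lambda$. Since $\nu'(l)=e^{kl}\{1+(k-1)(1-e^{-l})\}$, the formula follows.

(ii) Riemann sums give $j_\infty(\lambda)/i_\infty(\lambda)\to\delta$ as $\lambda\to0$. The ratio $j_n/i_n$ decreases in $n$, so $j_n\ge(\delta-\varepsilon)i_n$ for small $\lambda$.

For the upper bound, use $i_n=(1-e^{-n\lambda})i_\infty$. If $n\lambda\ge N^{-1/2}$, then $j_n/i_{Nn}\le(j_\infty/i_\infty)/(1-e^{-\sqrt N})$. Otherwise $j_n/i_{Nn}\le i_n/i_{Nn}\le(1+\sqrt N)/N$. Thus $j_n\le(\delta+\varepsilon)i_{Nn}$ for large $N$ and $\lambda<\lambda_0$. On $\lambda\ge\lambda_0$, all the weights are at most $Ce^{-\lambda}$. $\Box$

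**Corollary 5.1.** *For every $\xi<1/2$, $\tau^2(\xi)\ge1/\delta$.*

**Proof.** Take $w=1$, so that $A_n(1)\sim\delta\log n$, and let $T=\sum_{k\le n}V_k/k$. Lemma 2.1(ii) gives $\operatorname{Cov}(T,S_n(1))\sim\log n$. Lemma 4.2, applied to a constant vector, gives $\operatorname{Var}T\sim\tau^2\log n$. $\Box$

The next result requires neither (M) nor a domain of attraction.

**Theorem 5.2.** *There is an absolute constant $c_0<1$ with the following property. Let $F$ have finite variance and an absolutely continuous density $f$ with $\int(1+x^2)(f')^2/f\,dx<\infty$. Let $\mathbf I_n$ be the Fisher information matrix of the partial maxima at $\theta=(0,1)^\top$, and put*
$$\mathrm{eff}_n=(\mathbf I_n^{-1})_{22}/\operatorname{Var}L_2 .$$
*If $(\mathbf I_n^{-1})_{22}\to0$, then $\limsup\mathrm{eff}_n\le c_0$. If, in addition, $\operatorname{Var}L_2$ is slowly varying in $n$, then $\limsup\mathrm{eff}_n\le\delta$.*

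**Proof.** Write $s^2=\operatorname{Var}L_2$, which decreases in $n$. We may assume that $s\to0$, since otherwise $\mathrm{eff}_n\to0$.

Let $h=\mathbf I_n^{-1}e_2/(\mathbf I_n^{-1})_{22}^{1/2}$, and let $S=S_n(w)$ be the score in direction $h$. Then $I_n(w)=1$ and $\mathrm{eff}_n=h_2^2/s^2$. Lemma 2.2 gives $h\to0$, so $I_1(w)\to0$. The family is differentiable in quadratic mean, and $\mathbb E_\theta\phi(L_2)=\mathbb E\phi(\theta_2L_2)$. Differentiating in direction $h$ yields
$$\mathbb E[\phi(L_2)S]=h_2\,\mathbb E[L_2\phi'(L_2)] \tag{5.1}$$
for smooth $\phi$ with bounded derivative. In particular, $\operatorname{Cov}(L_2,S)=h_2$, so $\mathrm{eff}_n\le A_n(w)$.

Put $\lambda_n=1/(100n)$ and $\pi_n=\int_{\lambda_n}^\infty w^2i_n\,d\lambda$. We obtain two bounds, one useful for large $\pi_n$ and one for small $\pi_n$.

For $\lambda_n\le\lambda\le1$, let $m=\min(n,\lceil2/\lambda\rceil)\ge2$, so that $i_n(\lambda)\le m$. For $m/2<k\le m$, we have $e^{-k\lambda}\ge e^{-3}$ and $(k-1)(1-e^{-\lambda})\ge1/800$. Therefore $i_n-j_n\ge c_1i_n$ on this range, with $c_1=e^{-3}/1602$. The range $\lambda>1$ contributes $O(I_1(w))$ to $\pi_n$. Hence
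$$\mathrm{eff}_n\le1-c_1\pi_n+o(1). \tag{5.2}$$

Next, split $w$ at $\lambda_n$. Using $\mathbb E|D_k(w)|\le2\int|w|e^{-k\lambda}d\lambda$ for the lower part, and then Cauchy–Schwarz, we get
$$\mathbb E|S|\le\sqrt{\pi_n}+2\int_0^{\lambda_n}|w|\,i_n\,d\lambda\le\sqrt{\pi_n}+\tfrac15 .$$
Apply (5.1) with $\phi(x)=\sin((x-1)/s)$. Since $\mathbb E[L_2\cos((L_2-1)/s)]\ge\frac12-s$, we obtain
$$\sqrt{\mathrm{eff}_n}\le2\big(\sqrt{\pi_n}+\tfrac15\big)+o(1). \tag{5.3}$$
Use (5.3) when $\pi_n\le1/16$ and (5.2) otherwise. This proves the first assertion with $c_0=1-c_1/16$.

For the second, let $L_2^\circ$ be the BLUE based on the first $\lfloor n/N\rfloor$ maxima. It also has covariance $h_2$ with the score. By slow variation and Theorem 5.1(ii),
$$\mathrm{eff}_n\sim h_2^2/\operatorname{Var}L_2^\circ\le A_{\lfloor n/N\rfloor}(w)\le\delta+\varepsilon+o(1).\qquad\Box$$

## 6. Efficient estimation

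We now allow non-regular end-points. Let $F$ have finite variance and a density $f$ that is positive and continuously differentiable in a left neighborhood of $\omega$. Put $\beta=-\lambda/\lambda'$, and assume the von Mises condition
$$\beta'(x)\to\xi<1/2\qquad\text{as }x\to\omega-. \tag{6.1}$$
It is equivalent to $((1-F)/f)'\to\xi$.

The function $U(y)=q(e^{-y})$ satisfies $U'=\beta(U)$ and $U''/U'\to\xi$. Thus (4.1) holds with $\tilde a(t)=U'(\log t)$. Also, $(x-\omega^*)/\beta(x)\to1/\xi$ when $\xi\ne0$. Fix $\underline x$ sufficiently close to $\omega$.

Let $P_h$ be the law of the partial maxima under $F_h(x)=F(x-h_1-h_2x)$, that is, under $\theta=(0,1)^\top+h/(1-h_2)$. Put
$$\lambda_h=-\log F_h,\qquad\epsilon^h(x)=\frac{h_1+h_2x}{\beta(x)}.$$
For $x=U(y)>\underline x$ and small $\epsilon=\epsilon^h(x)$, write $x-\epsilon\beta(x)=U(\tilde y)$. Then $y-\tilde y=\epsilon+O(\epsilon^2)$, and
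$$\lambda_h/\lambda=e^{y-\tilde y},\qquad\lambda_h'/\lambda'=(1-h_2)e^{y-\tilde y}U'(y)/U'(\tilde y).$$
Consequently, for small $\epsilon$ and $h_2$,
$$\frac{\lambda_h}{\lambda}=1+\epsilon+O(\epsilon^2),\qquad\frac{\lambda_h'}{\lambda'}=1+\epsilon+(\xi\epsilon-h_2)+o_x(1)\epsilon+O(\epsilon^2+h_2^2). \tag{6.2}$$
Here $o_x(1)$ is bounded and tends to zero uniformly as $x\to\omega-$.

**Lemma 6.1.** *Let $\|v^h\|=O(1)$, and let $h$ be a multiple of $b$ if $\xi\ne0$.*

(i) *If $x>\underline x$ and $1/N\le k\lambda(x)\le N$, then $|\epsilon^h(x)|\le C_N(|\rho_k^h|+|h_2|)$.*

(ii) *If $m\to\infty$, or if $m=1$ and $h\to0$, then*
$$\sum_{m\le k\le n}k^{-1}\,\mathbb E\big[(\epsilon^h(M_k)-\rho_k^h)^2;\,M_k>\underline x\big]\to0 .$$

**Proof.** Part (i) holds because $\beta(x)\asymp a_k$ and $|x-\mu_k|\le C_Na_k$ on this range.

For (ii) with $\xi\ne0$, both $\epsilon^h(x)/h_2$ and $\rho_k^h/h_2$ are bounded and tend to $1/\xi$, while $h_2^2\log n=O(1)$.

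For $\xi=0$, write $\epsilon^h(M_k)=(\rho_k^h+h_2Y_k)Q_k$, where $Q_k=a_k/\beta(M_k)\to1$ in probability. On $\{M_k>\underline x\}$, Potter's bounds give $Q_k\le C_\varepsilon\max\{k\Lambda_k,(k\Lambda_k)^{-1}\}^\varepsilon$ for each $\varepsilon>0$. The expectation is therefore at most $\varepsilon_k(\rho_k^h)^2+Ch_2^2$, with $\varepsilon_k\to0$. Apply Lemmas 3.3(i) and 4.3(i). $\Box$

Fix a proper $e$. If $\xi\ne0$, put $m_n=\exp\sqrt{\log n}$. If $\xi=0$, choose $m_n\to\infty$ so slowly that $\log m_n\max_k(\rho_k^d)^2\to0$. Let $\mathcal K_n=\{k:m_n\le k\le n/m_n\}$. In both cases, Lemma 4.3(iii) gives
$$\sum_{k\le n,\ k\notin\mathcal K_n}(v_k^g)^2/k\to0. \tag{6.3}$$
Following Le Cam's one-step method, define
$$\widehat\theta=\widetilde L+\widetilde L_2\,J_n^{-1}\sum_{k\in\mathcal K_n}z_k\left\{1\{M_k^*>M_{k-1}^*\}+\log F\Big(\frac{M_k^*-\widetilde L_1}{\widetilde L_2}\Big)\right\}. \tag{6.4}$$
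Set $\widehat\theta=\widetilde L$ if $\widetilde L_2\le0$ or if a logarithm is infinite. The correction compares the observed records with the number predicted by the fitted model.

**Theorem 6.1.** *Assume* (6.1), *and let $e$ be proper. Put $\Delta_n=\sum_{k\le n}\rho_k^d\eta_k$.*

(i) *Under $P_0$, $\Delta_n\xrightarrow{d}N(0,1)$ and, for each real $t$,*
$$\log\frac{dP_{td}}{dP_0}=t\Delta_n-\frac{t^2}2+o_P(1).$$

(ii) *Every sequence of equivariant estimators $\bar\theta$ satisfies*
$$\liminf_{n\to\infty}\frac{\mathbb E\{e^\top(\bar\theta-\theta)\}^2}{\theta_2^2s_n^2}\ge1 .$$
*For arbitrary estimators, the same bound holds in the local asymptotic minimax sense.*

(iii) *The estimator* (6.4) *is asymptotically efficient:*
$$\frac{e^\top(\widehat\theta-\theta)}{\theta_2s_n}=\Delta_n+o_P(1)\xrightarrow{d}N(0,1).$$

*Thus the asymptotic efficiency of the BLUE is exactly $1/\tau^2(\xi)\le\delta$.*

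**Proof.** (i) The limit of $\Delta_n$ follows from Lemmas 3.2 and 4.3. Put $h=td$ and $\rho=\rho^h$. Fix $N$, and define $\bar x$ by $\lambda(\bar x)=1/(Nn)$. Let $w(\lambda(x))=\lambda_h'(x)/\lambda'(x)-1$ for $\underline x<x<\bar x$, and let $w=0$ elsewhere. Lemma 6.1(i) and (6.2) give $\sup|w|\to0$. We claim that
$$\sum_{k\le n}\int(w-\rho_k)^2e^{-k\lambda}\,d\lambda=\sum_{k\le n}k^{-1}\mathbb E(w(\Lambda_k)-\rho_k)^2\to0. \tag{6.5}$$
The events $M_k\le\underline x$ and $M_k\ge\bar x$ contribute $O(\max_k\rho_k^2)$ in total. On the remaining event, use (6.2) and Lemma 6.1(ii). The term $\xi\epsilon-h_2$ is $o_x(1)\epsilon$ if $\xi\ne0$. It is negligible if $\xi=0$, because $h_2^2\log n\to0$. This proves (6.5).

The likelihood of the partial maxima is
$$\prod_{k\le n}f(M_k)^{\chi_k}F(M_k)^{1-\chi_k}.$$
Almost surely, only finitely many $k$ have $M_k\le\underline x$. Their factors in the likelihood ratio tend to one in probability, because the density of $F_h$ tends to $f$ in $L^1$. For $\underline x<M_k<\bar x$, the logarithm of the $k$th factor is
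$$\chi_k\log(1+w(\Lambda_k))-\int_0^{\Lambda_k}w-(\lambda_h-\lambda)(\bar x).$$
By (6.2), $n(\lambda_h-\lambda)(\bar x)\to0$. The event $\{M_n<\bar x\}$ has probability $e^{-1/N}$, and on it the log likelihood ratio equals
$$S_n(w)-\big(\tfrac12+o(1)\big)\sum_{k\le n}\chi_kw(\Lambda_k)^2+o_P(1).$$
By (6.5) and Lemma 2.1(i), $S_n(w)=t\Delta_n+o_P(1)$. Similarly, the sum of squares is $\sum\chi_k\rho_k^2+o_P(1)$, which tends to $t^2$ by independence of the $\chi_k$. Let $N\to\infty$.

(ii) Under $P_{td}$, the parameter $e^\top\theta$ is shifted by $ts_n(1+o(1))$. By (i) and the Hájek–Le Cam minimax theorem (van der Vaart and Wellner, 1996, Section 3.11), every estimator satisfies
$$\lim_{t_0\to\infty}\liminf_{n\to\infty}\sup_{|t|\le t_0}s_n^{-2}\,\mathbb E_{td}\{e^\top(\bar\theta-\theta)\}^2\ge1 .$$
For an equivariant estimator, the risk divided by $\theta_2^2$ is constant.

(iii) We first show that every deterministic $h$ with $\|v^h\|=O(1)$ satisfies
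$$\max_{k\in\mathcal K_n}\big(|v_k^h|+|\epsilon^h(M_k)|\big)\xrightarrow{P}0,\qquad\sum_{k\in\mathcal K_n}\frac{(\epsilon^h(M_k)-v_k^h)^2}k\xrightarrow{P}0. \tag{6.6}$$
With probability tending to one, $\sqrt{m_n}/n\le\Lambda_k\le1/\sqrt{m_n}$ for all $k\in\mathcal K_n$. If $\xi=0$, (6.6) now follows from Lemmas 3.3, 4.3(i) and 6.1.

If $\xi\ne0$, it suffices by Lemma 4.3(ii) to consider $b^{(1)}$ and $b^{(2)}$. For $b^{(1)}$, use Lemma 6.1 and the limits $v_k^b,\rho_k^b\to1/\xi$. For $b^{(2)}$, Potter's bounds show that both $v_k^h$ and $\epsilon^h(M_k)$ are $O(m_n^{-|\xi|/4})=o(1/\log n)$ on the above event. This proves (6.6).

Put $\hat h=(\widetilde L-\theta)/\widetilde L_2$. Since $G\le C$, we have $\widetilde L_2\to1$ in probability and $\|v^{\hat h}\|=O_P(1)$. By linearity in the two coordinates of $h$, (6.6) also holds for $\hat h$. In particular, (6.4) is well defined with probability tending to one, and
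$$\frac{e^\top(\widehat\theta-\theta)}{s_n}=\widetilde L_2\Big\{\langle v^g,v^{\hat h}\rangle+\sum_{k\in\mathcal K_n}v_k^g\big(\chi_k-\lambda_{\hat h}(M_k)\big)\Big\}.$$
Use (6.2), (6.6) and Cauchy–Schwarz, noting that $\sum(v_k^g)^2k\Lambda_k^2=O_P(1)$. The sum in braces becomes
$$\sum_{k\in\mathcal K_n}v_k^g\eta_k-\sum_{k\in\mathcal K_n}v_k^gv_k^{\hat h}\Lambda_k+o_P(1).$$
For deterministic $h$ as above, Lemma 2.1(iii) and Schur's test give
$$\operatorname{Var}\sum_{k\in\mathcal K_n}v_k^gv_k^h\Lambda_k\le C\max_{k\in\mathcal K_n}(v_k^h)^2\to0 .$$
By (6.3), the mean of this sum is $\langle v^g,v^h\rangle+o(1)$. By linearity again, the sum with $\hat h$ equals $\langle v^g,v^{\hat h}\rangle+o_P(1)$, and it cancels the first term in braces. What remains is $\Delta_n+o_P(1)$, by (6.3) and Lemma 4.3(iii).

The last assertion follows from Theorem 4.1 and Corollary 5.1. $\Box$

## 7. Examples and conclusions

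The first five examples satisfy (6.1). Variances are given in units of $\theta_2^2$. Dividing them by $\tau^2(\xi)$ gives the optimal asymptotic variances, which (6.4) attains.

**1. Power (Uniform) and Negative Exponential distributions.** Here $\xi=-1$ and $r(y)=y$. Thus $\operatorname{Var}L_2\sim2/\log n$, and the efficiency is $1/2$. For the Power family, also $\operatorname{Var}L_1\sim2/\log n$. This agrees with the Uniform calculation of Papadatos (2012).

**2. Pareto distribution.** For tail exponent $\gamma>2$, $\operatorname{Var}L_2\sim\tau^2(1/\gamma)/(\gamma^2\log n)$. The variance of $L_1$ does not tend to zero.

**3. Exponential, Logistic and Gumbel distributions.** Here $a_k\to1$ and $\mu_k\sim\log k$. Inverting $\widetilde J_n$ gives
$$\operatorname{Var}L_1\sim\frac{16\,\zeta(3)}{\log n},\qquad\operatorname{Var}L_2\sim\frac{48\,\zeta(3)}{(\log n)^3}.$$
The BLUE of scale thus has the order suggested by the Fisher information, but only about $21\%$ efficiency.

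**4. Weibull distribution.** For shape $\gamma>2/3$, we have $\mu_k\sim(\log k)^{1/\gamma}$ and $a_k\sim\gamma^{-1}(\log k)^{1/\gamma-1}$. Hence $\operatorname{Var}L_2\sim12\,\zeta(3)(3-1/\gamma)^2/(\log n)^3$.

**5. Normal distribution.** Here $\mu_k\sim1/a_k\sim(2\log k)^{1/2}$, and
$$\operatorname{Var}L_1\sim\frac{100\,\zeta(3)}{(\log n)^2},\qquad\operatorname{Var}L_2\sim\frac{75\,\zeta(3)}{(\log n)^3}.$$
The exponent $0.593$ in the introduction is $(4\zeta(3))^{-1/3}$, rounded up.

**6. Beyond the domains of attraction.** Corollary 3.1 applies to the Geometric distribution, for which $a\asymp1$. It also applies under the tail condition of Theorem 5.2 of Papadatos (2012), with no assumption on the correlations of the spacings. That condition gives $|q'(\lambda)|\asymp\lambda^{-\gamma}|\log\lambda|^{-\gamma'}$ near zero, with $\gamma<3/2$. The increments of $q$ are then comparable to those of a quantile function satisfying (4.1) with $\xi=\gamma-1$. Comparing moments of the difference of two independent maxima yields (M) and $a(t)\asymp t^{\gamma-1}(\log t)^{-\gamma'}$.

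Some questions are not settled here. Section 4 does not cover the boundary index $\xi=1/2$. It also gives no limit law for the estimator $L_1+\omega L_2$ of the end-point when $\xi<0$, which is the location estimator if $\omega=0$. Finally, the constant $c_0$ in Theorem 5.2 is very crude, and its best value is unknown.
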